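\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem,bbm,array}
\usepackage[hmarginratio={1:1},vmarginratio={1:1},lmargin=80.0pt,tmargin=90.0pt]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{corollary}[subsubsection]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bk}{\mathbf{k}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\unit}{{\mathbbm{1}}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\mQ}{\mathbb{Q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\Ver}{\mathsf{Ver}}
\newcommand{\Tilt}{\mathsf{Tilt}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Sym}{\mathrm{Sym}}
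\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\PSO}{\mathrm{PSO}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\qdim}{qdim}

\begin{document}
\title[Objects with smallest symmetric and exterior algebras]{A short proof of the classification of objects with smallest symmetric and exterior algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\setcounter{tocdepth}{2}

\begin{abstract}
Coulembier, Etingof and Newton classified the symmetric tensor categories in characteristic $p$ generated by an object whose top symmetric and exterior degrees have sum $p$. We give a simpler proof of the full classification, which can be checked by hand. One three-term recurrence replaces the closed formulas for $6j$-symbols and the polynomial eliminations. A comparison of quantum dimensions replaces the general structure theory of Verlinde categories.
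\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $\bk$ be an algebraically closed field of characteristic $p>0$. By \cite{Os, CEO}, semisimple symmetric tensor categories of moderate growth over $\bk$ fibre over the Verlinde category $\Ver_p$. The non-invertible simple objects of $\Ver_p$ have only finitely many non-zero symmetric and exterior powers, and the same is now known for the higher Verlinde categories, see \cite{CFNO}. For any non-zero object with this property, the two top degrees have sum at least $p$. The case of equality was settled in \cite{CEN}.

The answer involves the semisimplification $\Ver_p(G)$ of the category of tilting modules of a simple group $G$ of adjoint type, see \cite{GK, GM}. This category is also denoted by $\Ver_p^+(\widetilde G)$, where $\widetilde G$ is the simply connected cover. For a weight $\varpi$ of $\widetilde G$ in the fundamental alcove, let $\varpi^+$ be the unique weight of $G$ in that alcove which is conjugate to $\varpi$ under the extended affine Weyl group, see \ref{SecPlus}. We give a new proof of the following result, which is \cite[Theorems~1 and~4.3.1]{CEN}.

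\begin{thm}\label{ThmMain}
Take integers $m,n\ge2$ with $m+n=p\ge5$. Let $X$ be a non-invertible generator of a tensor category $\cC$ over $\bk$, such that $\Lambda^nX$ and $\Sym^mX$ are non-zero while $\Lambda^{n+1}X$ and $\Sym^{m+1}X$ vanish. Then $\cC$ is semisimple and the following hold.
\begin{enumerate}
\item Assume that $\Lambda^nX\cong\unit\cong\Sym^mX$. Then $n$ is odd and there is an equivalence $\cC\simeq\Ver_p(G)$ sending $X$ to $L(\varpi^+)$, where $G$ and the $\widetilde G$-module $L(\varpi)$ are one of:
\begin{enumerate}
\item $\PGL_n$ and the natural module of $\SL_n$;
\item $\SO_n$ and its natural module;
\item $\PGL_2$ and its $n$-dimensional simple module, so that $\cC\simeq\Ver_p^+$;
\item $G_2$ and its $7$-dimensional module, with $n=7$ and $p\ge13$;
\item $\PSO_{p-1}$ and a half-spin module, with $p=2n\pm1\ge7$;
\item $E_7^{\mathrm{ad}}$ and the $56$-dimensional module, with $n=13$ and $p=23$.
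\end{enumerate}
All these cases occur. We have $\varpi^+=\varpi$ in (b), (c), (d), and $\varpi^+=4\varpi$ in (f).
\item In general, $X\cong X^+\otimes X_0$ and $\cC\simeq\cC^+\boxtimes\cC_0$, where $\cC^+$ and $\cC_0$ are the subcategories generated by $X^+$ and $X_0$. Here $X_0$ is invertible, $\cC_0$ is pointed and semisimple, and $(\cC^+,X^+)$ is as in (1), with $m$ and $n$ exchanged if $n$ is even.
\end{enumerate}
\end{thm}

The proof in \cite{CEN} reduces the theorem to finding the Lie subalgebras of $\fsl(L)$ for a simple object $L\in\Ver_p$, and then has two substantial parts. The subalgebras are found in \cite[\S4.2]{CEN} from a closed formula for $6j$-symbols, by expanding several instances into polynomials of degree up to six and eliminating variables. Their representation categories are identified using the structure theory of $\Ver_p(G)$ in \cite[\S3]{CEN}. That theory rests on a classification of invertible objects, with a computer-verified table of alcove symmetries, and on the Harish-Chandra pairs of \cite{Ve}. Newton \cite{Ne} has since classified a much larger family of Lie algebras in $\Ver_p$, by refining the same $6j$-symbol method.

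We keep the reduction to Lie algebras and replace both parts. A subalgebra is a sum of simple objects $L_{2i}$. One commutator shows that the indices $i$ form an arithmetic progression, and the exceptional progressions turn out to have two terms $\{1,i\}$. For these, a recurrence shows that the absence of two consecutive odd indices $k,k+2$ forces
\[2i(i+1)\equiv(k+1)(k+2)\pmod p.\]
This cannot hold for both $k=3$ and $k=5$, which ends the classification. The prime $23$ arises from $i=7$ and $k=3$. To identify the categories, we show that a pair $(\cC,X)$ as in (1) is determined by its set of indices. It is then enough to give one example for each set, and the examples are recognised from Weyl's quantum dimension formula.

No result of \cite{CEN} or \cite{Ne} is assumed. The general results we use are stated in Section~\ref{SecPrelim}, apart from standard facts on root systems and simple groups. Several ideas have earlier sources. Lemma~\ref{LemGL} and the half-spin calculation in \ref{SecExamples} follow \cite[Lemma~4.1.1 and Proposition~3.2.6]{CEN}. The recurrence is, up to normalisation, a case of the Schulten--Gordon recurrence \cite{SG}; we derive it from the relations of $\fsl_2$. Commutators like \eqref{EqBracket} are used in characteristic zero in \cite{Sa}. Proposition~\ref{PropLie} proves directly an easy case of the theory in \cite{Ve}, and Lemma~\ref{LemGenerate} uses a variant of a familiar property of dominant weights, see \cite{St}.

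After the preliminaries, Section~\ref{SecSub} lists the possible subalgebras. Section~\ref{SecPairs} splits off the invertible object $X_0$ and attaches a subalgebra to what remains. Section~\ref{SecVer} constructs the examples and concludes the proof.

\section{Preliminaries}\label{SecPrelim}

Throughout the paper, $\bk$ is algebraically closed of characteristic $p\ge5$.

\subsection{Tensor categories}

\subsubsection{} A tensor category is a $\bk$-linear abelian rigid symmetric monoidal category with $\End(\unit)=\bk$ and objects of finite length. Tensor functors are $\bk$-linear, exact and symmetric monoidal, hence faithful. Generation allows tensor products, duals, direct sums and subquotients. A fusion category is a semisimple tensor category with finitely many simple objects.

For $k<p$, the objects $\Sym^kY$ and $\Lambda^kY$ are the summands of $Y^{\otimes k}$ cut out by the symmetriser and the antisymmetriser $a_k=\sum_\sigma\mathrm{sgn}(\sigma)\sigma$. The self-braiding of an invertible object $Z$ is the scalar $\dim Z=\pm1$. Hence $\Lambda^k(Y\otimes Z)$ is $\Lambda^kY\otimes Z^{\otimes k}$ if $\dim Z=1$ and $\Sym^kY\otimes Z^{\otimes k}$ if $\dim Z=-1$, and likewise with $\Lambda$ and $\Sym$ exchanged. We write $\fsl(Y)$ for the kernel of the trace $Y\otimes Y^*\to\unit$, with the commutator bracket.

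\subsubsection{}\label{SecFacts} We use the following general results.
\begin{enumerate}
\item Every fusion category has a tensor functor to $\Ver_p$, by \cite[Theorem~1.5]{Os}.
\item Let $\cD\to\cC$ be a tensor functor such that each object of $\cC$ is a subquotient of an object in the image. If $\cD$ is fusion, so is $\cC$. Indeed, $\cC$ is finite by \cite[2.14]{De}, and its unit is projective by \cite[Theorem~6.1.16]{EGNO}.
\item Let $F:\cC\to\cD$ be a tensor functor between fusion categories. The tensor automorphisms of $R\otimes F(-)$, for commutative algebras $R$ in $\cD$, are represented by a commutative Hopf algebra $\cO$ in $\cD$. Its dual is the product $\bigoplus_YFY\otimes FY^*$ of matrix algebras, over the simple objects $Y$ of $\cC$, acting on the objects $FY$ in the obvious way. See \cite[\S8]{De}.
\item Let $V$ be the natural module of $\GL_n$. The map $\bk S_k\to\End_{\GL_n}(V^{\otimes k})$ is surjective. Its kernel is zero for $k\le n$ and is generated by $a_{n+1}$ for $k>n$. See \cite[\S4]{DP}.
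\end{enumerate}

\subsection{Verlinde categories}

\subsubsection{} Let $G$ be $\GL_n$ or a simple group, with Coxeter number less than $p$. Denote by $W$ the Weyl group, by $\theta_s$ the highest short root, and by $\rho$ and $\rho^\vee$ the half sums of the positive roots and coroots. In simply laced types all roots count as short. The affine Weyl group $W_p$ is generated by $W$ and the translations by $p$ times roots, and acts by $w\cdot\lambda=w(\lambda+\rho)-\rho$. Let $A$ be the set of dominant weights of $G$ with $\langle\lambda+\rho,\theta_s^\vee\rangle<p$, and $A'$ the set of those with $\langle\lambda+\rho,\theta_s^\vee\rangle=p$.

For $\lambda\in A\cup A'$, the indecomposable tilting module $T(\lambda)$ equals the simple module $L(\lambda)$ and has the Weyl character $\chi(\lambda)$. The semisimple tensor category $\Ver_p(G)$ is the quotient of $\Tilt\,G$ by the morphisms which factor through sums of modules $T(\lambda)$ with $\lambda\notin A$. Its simple objects are the $L(\lambda)$ with $\lambda\in A$. See \cite{GM} and \cite[II.5.6 and II.E]{Ja}.

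\subsubsection{}\label{SecTranslation} We need the translation principle \cite[II.7.6 and II.7.11]{Ja} in the following form. Suppose that $\lambda,\mu$ are both in $A$ or both in $A'$, and let $\nu$ be the dominant weight in $W(\lambda-\mu)$. Then $L(\lambda)$ is a direct summand of $L(\mu)\otimes T(\nu)$.

\subsubsection{}\label{SecQdim} Set $q=\exp(\pi\sqrt{-1}/p)$ and $[k]=(q^k-q^{-k})/(q-q^{-1})$, so that $[p-k]=[k]=-[2p-k]$. The quantum dimension of a $G$-module $M$ is $\qdim M=\sum_\mu(\dim_\bk M_\mu)q^{\langle\mu,2\rho^\vee\rangle}$. By Weyl's formula, its value on $\chi(\lambda)$ is
\begin{equation}\label{EqWeyl}
d(\lambda)=\prod_{\alpha>0}\frac{[\langle\lambda+\rho,\alpha^\vee\rangle]}{[\langle\rho,\alpha^\vee\rangle]}.
\end{equation}
This function is alternating under $W_p$ and positive on $A$. If a tilting module has character $\sum_\nu b_\nu\chi(\nu)$, with $b_\nu=0$ for non-dominant $\nu$, then $L(\lambda)$ with $\lambda\in A$ occurs $\sum_{w\in W_p}\mathrm{sgn}(w)b_{w\cdot\lambda}$ times as a summand, see \cite{GM} or \cite[II.E]{Ja}. So $\qdim$ descends to a character of the Grothendieck ring of $\Ver_p(G)$ which is positive on non-zero objects and invariant under duality. A fusion category has only one positive character, by \cite[Proposition~3.3.6]{EGNO}. Hence, for simple $G$, every tensor functor $\Ver_p(G)\to\Ver_p(\SL_2)$ preserves $\qdim$.

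\subsubsection{}\label{SecVerp} The category $\Ver_p=\Ver_p(\SL_2)$ has simple objects $L_0,\dots,L_{p-2}$, where $L_{a-1}$ has dimension $a$ and quantum dimension $[a]$. Those with even index span $\Ver_p^+=\Ver_p(\PGL_2)$. We record four standard properties.
\begin{enumerate}
\item If $a+b+c\le2p-4$, the multiplicity of $L_c$ in $L_a\otimes L_b$ is as in characteristic zero.
\item The object $L_{p-2}$ is invertible and $L_{a-1}\otimes L_{p-2}\cong L_{p-a-1}$. In particular, we have $\fsl(L_{a-1})\cong\fsl(L_{p-a-1})$ as Lie algebras.
\item The objects $\Lambda^aL_{a-1}$ and $\Sym^{p-a}L_{a-1}$ have dimension $\pm1$, so are non-zero. We have $\Lambda^{a+1}L_{a-1}=0=\Sym^{p-a+1}L_{a-1}$ for $2\le a\le p-2$, see \cite[Proposition~2.4]{EOV}.
\item An object of $\Ver_p^+$ is determined by its quantum dimension. Indeed, $q^2$ has degree $p-1$ over $\mQ$, so $[1],[3],\dots,[p-2]$ are linearly independent over $\mQ$.
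\end{enumerate}

\section{Subalgebras of $\fsl(L_{N-1})$}\label{SecSub}

Fix $2\le N<p/2$. Let $E$ be the $N$-dimensional simple $\SL_2$-module of highest weight $N-1$, and let $e,h,f\in\End_\bk(E)$ be the standard generators of $\fsl_2$.

\subsection{A three-term recurrence}

\subsubsection{} We have $\End_\bk(E)=M_0\oplus\dots\oplus M_{N-1}$, where $M_k$ is the simple module of highest weight $2k$, with extreme weight vectors $e^k$ and $f^k$. These summands are orthogonal for the form $\Tr(xy)$, which is therefore non-degenerate on each of them.

The weights of $\fsl_2^{\otimes k}$ are at most $2k$, so $h^k\in M_0\oplus\dots\oplus M_k$. Since $h$ has $N$ distinct eigenvalues, it follows that the zero weight space of $M_k$ is spanned by a monic polynomial $P_k$ of degree $k$ in $h$. Conjugation by the Weyl element sends $(e,h,f)$ to $(-f,-h,-e)$ and preserves $M_k$, so it sends $P_k$ to $(-1)^kP_k$. As the $P_k$ are orthogonal polynomials of alternating parity, they satisfy
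\begin{equation}\label{EqP}
hP_k=P_{k+1}+\beta_kP_{k-1}\qquad(0\le k<N).
\end{equation}
Here $P_{-1}=P_N=0$, $\beta_0=0$, and $\beta_k=\Tr(P_k^2)/\Tr(P_{k-1}^2)\ne0$ for $0<k<N$.

\begin{lemma}\label{LemRec}
Fix $1\le i<N$, and set $I=i(i+1)$ and $c_k=\Tr(e^if^iP_k)$. Then $c_0\ne0$ and
\begin{equation}\label{EqRec}
\bigl(2I-k(k+1)\bigr)c_k=(2i+k+2)\,c_{k+1}+(2i+1-k)\beta_k\,c_{k-1}\qquad(0\le k<N).
\end{equation}
In particular, if $N\ge3$ then
\begin{equation}\label{Eqc3}
5(2i+3)(i+2)\,c_3=2i(I-2)(5I-3N^2-3)\,c_0.
\end{equation}
\end{lemma}

\begin{proof}
Non-degeneracy of the form on $M_i$ gives $c_0\neq0$. The operator $\Omega(y)=[e,[f,y]]$ on diagonal matrices satisfies $\Omega(P_k)=k(k+1)P_k$, so it is self-adjoint. On $E$ we have
\[eh=(h-2)e,\quad fh=(h+2)f,\quad 4ef=N^2-(h-1)^2,\quad 4fe=N^2-(h+1)^2.\]
For diagonal $y$ we have $\Omega(y)=(ef+fe)y-eyf-fye$, and hence
\[\Omega(hy)-(h+2)\Omega(y)=4eyf-(N^2-h^2-1)y.\]
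Take $y=e^if^i$. Then $4eyf=e^i(4ef)f^i=(N^2-(h-2i-1)^2)y$, so the right-hand side is $((4i+2)h-4I)y$. Multiply by $P_k$ and take traces. By self-adjointness and \eqref{EqP}, we get
\[-2(k+1)c_{k+1}-2k(k+1)c_k+2k\beta_kc_{k-1}=(4i+2)(c_{k+1}+\beta_kc_{k-1})-4Ic_k,\]
which is \eqref{EqRec}.

The cases $k=0,1,2$ give in turn $c_1=ic_0$, then $(2i+3)c_2=2i(I-1-\beta_1)c_0$, and
\[(2i+3)(2i+4)c_3=i\bigl(4(I-3)(I-1-\beta_1)-(4I-3)\beta_2\bigr)c_0.\]
Since $P_2=h^2-\beta_1$ is orthogonal to $1$ and $P_3=h^3-(\beta_1+\beta_2)h$ is orthogonal to $h$, the formulas for sums of squares and fourth powers give
\[\beta_1=\frac{\Tr(h^2)}N=\frac{N^2-1}3,\qquad\beta_1+\beta_2=\frac{\Tr(h^4)}{\Tr(h^2)}=\frac{3N^2-7}5.\]
So $\beta_2=4(N^2-4)/15$, and substitution yields \eqref{Eqc3}.
\end{proof}

\subsection{The list of subalgebras}

The Lie algebra $\fsl(L_{N-1})=L_2\oplus L_4\oplus\dots\oplus L_{2N-2}$ is the image of $\fsl(E)$ in $\Ver_p$. Each of its subobjects equals $\bigoplus_{i\in S}L_{2i}$ for a unique subset $S\subseteq\{1,\dots,N-1\}$, which we call its \emph{type}.

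\begin{prop}\label{PropSub}
Let $\fg$ be a non-zero Lie subalgebra of $\fsl(L_{N-1})$. Then $L_2\subseteq\fg$ and $[\fg,L_2]=\fg$, and the type $S$ of $\fg$ is one of:
\begin{enumerate}[label=(\alph*)]
\item $\{1,\dots,N-1\}$;
\item the set of odd numbers in $\{1,\dots,N-1\}$;
\item $\{1\}$;
\item $\{1,5\}$, with $N=7$ and $p\ge17$;
\item $\{1,N-1\}$, with $p=2N+1\ge11$;
\item $\{1,7\}$, with $N=10$ and $p=23$.
\end{enumerate}
\end{prop}

\begin{proof}
Morphism spaces between tilting modules have the dimensions predicted by characters. So by \ref{SecVerp}(1), if $i+j+k\le p-2$ then a non-zero morphism $M_i\otimes M_j\to M_k$ stays non-zero in $\Ver_p$. In terms of the alternating form $\omega(x,y,z)=\Tr([x,y]z)$, this gives
\begin{equation}\label{EqRule}
\omega(M_i,M_j,M_k)=0\qquad\text{if $i,j\in S$, $k\notin S$ and $i+j+k\le p-2$.}
\end{equation}

\emph{Step 1: $S$ is an arithmetic progression.} From $[f,e^j]=-je^{j-1}(h+j-1)$ we get
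\begin{equation}\label{EqBracket}
[e^i,[f,e^j]]=2ij\,e^{i+j-1}.
\end{equation}
Suppose that $i,j\ge1$ and $k=i+j-1<N$. Then $\omega(M_i,M_j,M_k)\ne0$ by \eqref{EqBracket}, and $i+j+k=2k+1\le p-2$. By \eqref{EqRule}, if two entries of $(i,j,k)$ lie in $S$ then so does the third. The triples $(i,1,i)$ show that $1\in S$ and $[\fg,L_2]=\fg$. In general, we find that $\{i-1\mid i\in S\}$ is closed under those sums and differences which lie in $\{0,\dots,N-2\}$. Hence
\[S=(1+s\mZ)\cap\{1,\dots,N-1\}\]
for some $s\ge0$. Leaving aside (a), (b) and (c), we may assume that $S\ne\{1\}$ and $2,3\notin S$. In particular $N\ge5$ and $p\ge11$.

\emph{Step 2: $S$ has two elements.} Take $i\in S$ with $i>1$, and use the notation of Lemma~\ref{LemRec}. For odd $k$, conjugation by the Weyl element gives $\Tr(f^ie^iP_k)=-c_k$, so $\omega(e^i,f^i,P_k)=2c_k$. By \eqref{EqRule}, and since $P_N=0$,
\begin{equation}\label{EqVanish}
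c_k=0\qquad\text{for odd $k\le N$ with $k\notin S$ and $2i+k\le p-2$.}
\end{equation}
The odd number $2i+3$ is at most $p$, so either $2i+3=p$ or $c_3=0$. In both cases the left-hand side of \eqref{Eqc3} vanishes. As $I-2=(i-1)(i+2)$ is non-zero in $\bk$, we obtain
\begin{equation}\label{EqN}
5i(i+1)\equiv3N^2+3\pmod p.
\end{equation}
The numbers $i(i+1)$ with $0<i<N$ are distinct modulo $p$, so $S=\{1,i\}$ with $i\ge4$. If $2i+3=p$, then $N=i+1$ and we have (e). Assume from now on that $2i+3\le p-2$. If $i=5$, then $p\ge17$ and \eqref{EqN} reads $N^2\equiv49$, so we have (d). Assume therefore also that $i\neq5$.

\emph{Step 3: two consecutive odd gaps.} Let $k$ be odd, with $3\le k<i$, $k+2\ne i$ and $2i+k\le p-2$. We claim that
\begin{equation}\label{EqGap}
2i+k+2\le p-2\qquad\text{and}\qquad 2i(i+1)\equiv(k+1)(k+2)\pmod p.
\end{equation}
We have $c_k=0$ by \eqref{EqVanish}. The last coefficient in \eqref{EqRec} is non-zero at the indices $1,\dots,k$. So $c_{k-1}\ne0$, as otherwise descending induction would give $c_0=0$. Now \eqref{EqRec} at index $k$ shows that $(2i+k+2)c_{k+1}\ne0$. Thus $c_{k+1}\neq0$, and $2i+k+2\ne p$, which gives the inequality. It follows that $c_{k+2}=0$, again by \eqref{EqVanish}. The right-hand side of \eqref{EqRec} at index $k+1$ is then zero, which gives the congruence.

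Taking $k=3$ in \eqref{EqGap}, we find $2i+5\le p-2$ and $2i(i+1)\equiv20$. This excludes $i=4$, so $i\ge6$ and $p\ge19$. If $i\ne7$, we can also take $k=5$ and get $20\equiv42$, which is false. So $i=7$, and $112\equiv20$ forces $p=23$. Finally \eqref{EqN} gives $N^2\equiv100$, so $N=10$ and we have (f).
\end{proof}

\section{Reduction to Lie algebras}\label{SecPairs}

Fix $m,n\ge2$ with $m+n=p$. By a \emph{pair} we mean $(\cC,X)$ satisfying the hypotheses of Theorem~\ref{ThmMain}. A pair is \emph{special} if $\Lambda^nX\cong\unit\cong\Sym^mX$.

\subsection{Splitting off an invertible object}

Let $V$ be the natural module of $\GL_n$, with weights $\epsilon_1,\dots,\epsilon_n$, and let $D=\Lambda^nV$. A dominant weight $\lambda$ of $\GL_n$ lies in $A$ if $\lambda_1-\lambda_n\le m$, and in $A'$ if $\lambda_1-\lambda_n=m+1$.

\begin{lemma}\label{LemGL}
For every pair $(\cC,X)$, some tensor functor $H:\Ver_p(\GL_n)\to\cC$ sends $V$ to $X$.
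\end{lemma}

\begin{proof}
The partial trace of $a_{n+1}\in\End(X^{\otimes n+1})$ over one factor is $(\dim X-n)a_n$, so $\dim X=n$. By \ref{SecFacts}(4) and duality, the morphisms between tensor products of copies of $V$ and $V^*$ are generated by braidings, evaluations and coevaluations, and the only extra relations are $\dim V=n$ and $a_{n+1}=0$. So $V\mapsto X$ defines a symmetric monoidal functor $H$ on these tensor products, and on sums of their summands. This is all of $\Tilt\,\GL_n$. Indeed, each $T(\lambda)$ is a summand of a tensor product of exterior powers of $V$ and copies of $D^*$. As $n<p$, it is therefore a summand of $V^{\otimes k}\otimes D^{\otimes l}$ for some $k\ge0$ and $l\in\mZ$.

It remains to show that $H$ kills $T(\lambda)$ for $\lambda\notin A$. It kills $\Sym^{m+1}V=L((m+1)\epsilon_1)$, and hence every $L(\lambda)$ with $\lambda\in A'$, by \ref{SecTranslation}. For $\mu\in A$, all dominant weights of $L(\mu)\otimes V$ lie in $A\cup A'$. By induction on $k$, every indecomposable summand of $V^{\otimes k}\otimes D^{\otimes l}$ thus either has highest weight in $A$ or is killed by $H$.
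\end{proof}

\begin{lemma}\label{LemSplit}
Let $(\cC,X)$ be a pair. Then $X\cong X^+\otimes X_0$, where $X_0$ is invertible and $X^+$ generates a fusion category $\cC^+$. Moreover, $(\cC^+,X^+)$ is a special pair, with $m$ and $n$ exchanged if $n$ is even. If $(\cC,X)$ is itself special, then $n$ is odd and $\cC$ is fusion.
\end{lemma}

\begin{proof}
The object $\Sigma=\Sym^mV=L(m\epsilon_1)$ of $\Ver_p(\GL_n)$ has quantum dimension $\prod_{j=1}^{n-1}[m+j]/[j]=1$. So $\Sigma\otimes\Sigma^*$ has no summand besides $\unit$, and $\Sigma$ is invertible. By \ref{SecTranslation} and induction, $\Sigma^{\otimes k}\cong L(m\epsilon_1+\dots+m\epsilon_k)$ for $k\le n$. In particular $\Sigma^{\otimes n}\cong D^{\otimes m}$. Choose integers $a,b$ with $an+bm=1$, and set
\[V_0=D^{\otimes a}\otimes\Sigma^{\otimes b},\qquad V^+=V\otimes V_0^*.\]
Then $V_0^{\otimes n}\cong D$ and $V_0^{\otimes m}\cong\Sigma$. The centre of $\GL_n$ acts trivially on $V^+$, and only finitely many $\lambda\in A$ have $\sum_j\lambda_j=0$. So $V^+$ generates a fusion category. Put $X_0=H(V_0)$ and $X^+=H(V^+)$. Then $\cC^+$ is fusion by \ref{SecFacts}(2), and
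\begin{equation}\label{EqRoot}
X_0^{\otimes n}\cong\Lambda^nX,\qquad X_0^{\otimes m}\cong\Sym^mX.
\end{equation}
Multiplying dimensions gives $\dim X_0=(\dim X_0)^{n+m}=\binom{p-1}m=(-1)^m$. Together with \eqref{EqRoot}, this shows that $(\cC^+,X^+)$ is special in the stated sense. If $(\cC,X)$ is special, then $X_0\cong\unit$ by construction, so $m$ is even and $\cC=\cC^+$.
\end{proof}

\subsection{The Lie algebra of a special pair}

For each special pair $(\cC,X)$ we fix a tensor functor $F:\cC\to\Ver_p$, using Lemma~\ref{LemSplit} and \ref{SecFacts}(1). Write $L=L_{n-1}$.

\begin{prop}\label{PropLie}
We have $FX\cong L$. There is a non-zero Lie subalgebra $\fg\subseteq\fsl(L)$ such that $F$ lifts to a fully faithful tensor functor from $\cC$ to $\fg$-modules in $\Ver_p^+$. The lift sends $X$ to the tautological module $L$, and simple objects to simple modules.
\end{prop}

\begin{proof}
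By \ref{SecVerp}(3), a summand $L_{a-1}$ of $FX$ must have $a\le n$ and $p-a\le m$, so $a=n$. There is only one summand, as $\Lambda^{n+1}(L\oplus L)$ contains $\Lambda^nL\otimes L\ne0$. So $FX\cong L$. Since $n$ is odd, $F$ takes values in $\Ver_p^+$.

Let $\cO$ be the Hopf algebra in $\Ver_p^+$ from \ref{SecFacts}(3), with augmentation ideal $\fm$ and dual $U$. As $U$ is the product of the matrix algebras $FY\otimes FY^*$, the $FY$ for simple $Y$ are pairwise non-isomorphic simple $U$-modules. So $F$ is fully faithful as a functor to $U$-modules. Set $Q=\fm/\fm^2$, and let $\fg=Q^*\subseteq U$ be the Lie algebra of primitive elements. It suffices to show that $\fg$ is non-zero, embeds in $\fsl(L)$ and generates $U$.

Let $\cO'$ be the sum of the simple subobjects of $\cO$ not isomorphic to $\unit$. The quotient $R$ of $\cO$ by the ideal generated by $\cO'$ is an ordinary commutative algebra. The automorphism of $R\otimes F(-)$ given by $\cO\to R$ acts on $R\otimes L$ by a scalar $t\in R$, because $L$ is simple. Since the pair is special, $t^n=t^m=1$, so $t=1$. As $X$ generates $\cC$, the automorphism is the identity. This means that $\cO\to R$ factors through the counit, so $\cO'$ generates the ideal $\fm$.

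By \ref{SecVerp}(3), the symmetric algebra of $\cO'$ vanishes in high degrees, so $\fm$ is nilpotent. As $\cO\ne\unit$, it follows that $Q\ne0$. Moreover $Q$ is a quotient of $\cO'$, so $\fg$ has no summand $\unit$. The action map $\fg\to L\otimes L^*$ is injective, since the matrix coefficients of $L$ and $L^*$ generate $\cO$. Its image must then lie in $\fsl(L)$.

Finally, the $\fm$-adic filtration gives a surjection $\Sym\,Q\to\gr\cO$ of graded Hopf algebras, with $Q$ primitive. Dually, $\gr U$ is a subalgebra of $(\Sym\,Q)^*$ containing the part of degree one. The algebra $(\Sym\,Q)^*$ is the tensor product of the algebras $(\Sym\,Q_j)^*$, where $Q=\bigoplus_jQ_j$ with $Q_j$ simple. Each factor is generated in degree one: it vanishes in degrees $k\ge p$ by \ref{SecVerp}(3), and for $k<p$ the multiplication $(Q_j^*)^{\otimes k}\to(\Sym^kQ_j)^*$ is the symmetriser, which is onto. Hence $\gr U=(\Sym\,Q)^*$ is generated in degree one, and $\fg$ generates $U$.
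\end{proof}

\subsubsection{} Set $N=\min(m,n)$. By \ref{SecVerp}(2) we have $\fsl(L)\cong\fsl(L_{N-1})$, so Proposition~\ref{PropSub} applies to $\fg$. We call the type of $\fg$ the \emph{type} of $(\cC,X)$.

\begin{corollary}\label{CorType}
Let $(\cC,X)$ be a special pair.
\begin{enumerate}
\item Up to equivalence, $(\cC,X)$ is determined by $n$ and its type.
\item Every invertible object of $\cC$ is isomorphic to $\unit$.
\item If a simple subobject $\fa\not\cong\unit$ of $X\otimes X^*$ is closed under the commutator, then $F\fa=\fg$.
\end{enumerate}
\end{corollary}

\begin{proof}
The type determines $\fg\subseteq\fsl(L)$. Since $\cC$ is semisimple, $F$ identifies it with the category of $\fg$-modules which are summands of sums of tensor products of $L$ and $L^*$. This proves (1).

An invertible object is sent to $\unit$, the only invertible object of $\Ver_p^+$. The action of $\fg$ on it is zero because $\Hom(\fg,\unit)=0$. So (2) follows from full faithfulness.

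In (3), $F\fa$ is a non-zero subalgebra of $\fsl(L)$, so it contains $L_2$ by Proposition~\ref{PropSub}. It is stable under the adjoint action of $\fg$, so it contains $[\fg,L_2]=\fg$. It is a simple $\fg$-module, so it equals $\fg$.
\end{proof}

\section{Verlinde categories of adjoint groups}\label{SecVer}

Let $G$ be a simple group of adjoint type with Coxeter number less than $p$. The weights of $G$, and in particular those in $A$, lie in the root lattice.

\subsection{Recognising special pairs}

\begin{lemma}\label{LemGenerate}
The image of $T(\theta_s)$ generates $\Ver_p(G)$.
\end{lemma}

\begin{proof}
Take $0\ne\lambda\in A$. Being in the root lattice, $\lambda$ is not minuscule, so $\langle\lambda,\theta_s^\vee\rangle\ge2$. Let $\alpha$ be a short positive root of minimal height with $\langle\lambda,\alpha^\vee\rangle\ge2$. Suppose that $\langle\lambda-\alpha,\gamma^\vee\rangle<0$ for a simple root $\gamma$. Then $\gamma\ne\alpha$, and as $\alpha$ is short we must have $\langle\alpha,\gamma^\vee\rangle=1$ and $\langle\lambda,\gamma^\vee\rangle=0$. But then $s_\gamma\alpha=\alpha-\gamma$ contradicts minimality. So $\lambda-\alpha$ is dominant, and it lies in $A$ since $\langle\alpha,\theta_s^\vee\rangle\ge0$. By \ref{SecTranslation}, $L(\lambda)$ is a summand of $L(\lambda-\alpha)\otimes T(\theta_s)$. We conclude by induction on the height of $\lambda$.
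\end{proof}

\subsubsection{}\label{SecPlus} Let $\varpi$ be a dominant weight of $\widetilde G$ with $\langle\varpi+\rho,\theta_s^\vee\rangle<p$. Its orbit under the extended affine Weyl group is the union of the orbits $W_p\cdot(\varpi+p\mu)$, for $\mu$ in the weight lattice modulo the root lattice. This quotient has order prime to $p$, so exactly one of these orbits lies in the root lattice. That orbit is regular, so it meets $A$ in a single weight $\varpi^+$. By \eqref{EqWeyl} we have $d(\varpi^+)=\pm d(\varpi)$, and the sign is $+$ because both numbers are positive.

\begin{prop}\label{PropModel}
Let $\varpi$ be as in \ref{SecPlus}, and let $n$ be odd with $3\le n\le p-2$. Assume that:
\begin{enumerate}[label=(\roman*)]
\item $d(\varpi)=[n]$;
\item the exponents $i_1,\dots,i_r$ of $G$ satisfy $\sum_j[2i_j+1]=\sum_{i\in S}[2i+1]$ for a non-empty set $S\subseteq\{1,\dots,\frac{p-3}2\}$;
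\item either $G$ is simply laced, or $\varpi=\theta_s$ and $\dim_\bk L(\theta_s)=n$.
\end{enumerate}
Then $(\Ver_p(G),L(\varpi^+))$ is a special pair of type $S$, for this $n$ and $m=p-n$.
\end{prop}

\begin{proof}
Set $X=L(\varpi^+)$, so that $\qdim X=[n]$. The integral Laurent polynomial
\[\sum_\mu(\dim_\bk X_\mu)\,t^{\langle\mu,\rho^\vee\rangle}\;-\sum_{|j|\le(n-1)/2}t^j\]
vanishes at the primitive $p$-th root of unity $q^2$. Modulo $p$ it is therefore divisible by $(t-1)^{p-1}$. We evaluate it, and its image under $(t\frac{d}{dt})^2$, at $t=1$. Viewing $\rho^\vee$ as an element of $\Lie(G)$, we obtain in $\bk$
\begin{equation}\label{EqMoments}
\dim X=n,\qquad\Tr_X\bigl((\rho^\vee)^2\bigr)=\frac{n(n^2-1)}{12}\ne0.
\end{equation}

Under our assumptions on $p$, the adjoint module $\Lie(G)$ is simple. The trace form of $X$ on it is non-zero by \eqref{EqMoments}, hence non-degenerate. So $\Lie(G)$ is both a Lie subalgebra and a direct summand of the $G$-module $X\otimes X^*$, and in particular it is tilting. The relation between exponents and heights of roots \cite{Ko} gives $\qdim\Lie(G)=\sum_j[2i_j+1]$, which is non-zero by (ii). Thus the image $\fa$ of $\Lie(G)$ in $\Ver_p(G)$ is a simple subobject of $X\otimes X^*$, closed under the commutator and not isomorphic to $\unit$.

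Take a tensor functor $F:\Ver_p(G)\to\Ver_p$, and write $FX=Y\oplus(Y'\otimes L_{p-2})$ with $Y,Y'\in\Ver_p^+$. By \ref{SecQdim} and \ref{SecVerp}(4) we have $Y\oplus Y'\cong L_{n-1}$, and $\dim X=n$ forces $FX\cong L_{n-1}$. By \ref{SecVerp}(3), the object $X$ and the subcategory it generates form a pair. Write $X\cong X^+\otimes X_0$ as in Lemma~\ref{LemSplit}.

The category $\cC^+$ contains $X^+\otimes(X^+)^*\cong X\otimes X^*$. We claim that it contains $T(\theta_s)$. If $G$ is simply laced, this object is $\fa$. Otherwise it is $X$, which by (iii) is a self-dual $G$-module of odd dimension $n$. So $X\cong\Lambda^{n-1}X$ is a summand of a tensor power of $X\otimes X^*$, proving the claim. Now Lemma~\ref{LemGenerate} gives $\cC^+=\Ver_p(G)$. By Corollary~\ref{CorType}(2) we have $X_0\cong\unit$, so $(\Ver_p(G),X)$ is a special pair. Its Lie algebra is $F\fa$ by Corollary~\ref{CorType}(3), and this has type $S$ by (ii) and \ref{SecVerp}(4).
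\end{proof}

\subsection{The six families}\label{SecExamples}

\subsubsection{Table of examples}\label{Table} We apply Proposition~\ref{PropModel} to the groups and weights in Theorem~\ref{ThmMain}(1). As before, $n$ is odd and $N=\min(n,p-n)$.

\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{c|l|l|l|l|l}
& $G$ & Condition & $d(\varpi)$ & Exponents & Type $S$\\\hline
(a) & $\PGL_n$ & & $[n]$ & $1,2,\dots,n-1$ & $\{1,\dots,N-1\}$\\
(b) & $\SO_n$ & & $[n]$ & $1,3,\dots,n-2$ & odd $i<N$\\
(c) & $\PGL_2$ & & $[n]$ & $1$ & $\{1\}$\\
(d) & $G_2$ & $p\ge13$ & $[7]$ & $1,5$ & $\{1,5\}$\\
(e) & $\PSO_{2r}$ & $p=2r+1\ge7$ & $[r]=[r+1]$ & $1,3,\dots,2r-3;\ r-1$ & $\{1,r-1\}$\\
(f) & $E_7^{\mathrm{ad}}$ & $p=23$ & $[10]=[13]$ & $1,5,7,9,11,13,17$ & $\{1,7\}$
\end{tabular}
\end{center}

The number $\langle\varpi+\rho,\theta_s^\vee\rangle$ is $n$ in (a)--(d), $p-3$ in (e) and $18$ in (f). It is thus less than $p$, and so is the Coxeter number. Condition (iii) is clear in each row. The last column follows from the previous one, since $[2p-k]=-[k]$: two exponents with sum $p-1$ cancel in (ii), and an exponent $\frac{p-1}2$ contributes zero.

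\subsubsection{} It remains to check $d(\varpi)$. In (a)--(d), the coweight $2\rho^\vee$ takes the values $n-1,n-3,\dots,1-n$ on the weights of $L(\varpi)$. In (e) it takes the values $\pm1\pm2\pm\dots\pm(r-1)$, so
\[d(\varpi)=\prod_{j=1}^{r-1}(q^j+q^{-j})=\prod_{j=1}^{r-1}\frac{[2j]}{[j]}=[r].\]
Here we used that $[2],[4],\dots,[2r-2]$ is a permutation of $[2],[3],\dots,[r]$, as $[p-k]=[k]$.

In (f), the $27$ positive roots $\alpha$ not orthogonal to $\varpi$ have $\langle\varpi,\alpha^\vee\rangle=1$. Their heights are $1,\dots,17$ and $5,\dots,13$ and $9$, as one sees by comparing the exponents of $E_7$ and $E_6$. So \eqref{EqWeyl} telescopes to
\[d(\varpi)=[18]\cdot\frac{[14]}{[5]}\cdot\frac{[10]}{[9]}=[10].\]

\subsubsection{}\label{SecWeights} In (b), (c) and (d) the weight $\varpi$ lies in the root lattice, so $\varpi^+=\varpi$. In (f), let $w$ be the longest element of the stabiliser of $\varpi$ in $W$. Then $\rho+w\rho$ is the sum of the $27$ roots above, which is $18\varpi$. Since $-1\in W$, the weight $(-w)\cdot\varpi+23\varpi=4\varpi$ is in the extended orbit of $\varpi$. It lies in $A$, so $\varpi^+=4\varpi$.

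\subsection{Proof of Theorem~\ref{ThmMain}}

\begin{proof}[Proof of part (1)]
Let $(\cC,X)$ be a special pair. Then $n$ is odd by Lemma~\ref{LemSplit}, so $n$ is the odd one of $N$ and $p-N$. The type of the pair is listed in Proposition~\ref{PropSub}. In cases (d), (e) and (f) of that list we get $n=7$, $p=2n\pm1$ and $n=13$ respectively. In every case, the row of Table~\ref{Table} with the same letter provides a special pair $(\Ver_p(G),L(\varpi^+))$ with the same $n$ and the same type. The two pairs are equivalent by Corollary~\ref{CorType}(1). The table also shows that all cases occur, and the weights $\varpi^+$ were found in \ref{SecWeights}.
\end{proof}

\begin{proof}[Proof of part (2) and semisimplicity]
Take $X^+$, $X_0$ and $\cC^+$ from Lemma~\ref{LemSplit}. The category $\cC_0$ consists of the direct sums of powers of $X_0$, so it is pointed and semisimple. The tensor product gives a tensor functor $\cC^+\boxtimes\cC_0\to\cC$, which sends simple objects to simple objects.

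Suppose that $Y\otimes X_0^{\otimes k}\cong Y'\otimes X_0^{\otimes l}$ for simple $Y,Y'\in\cC^+$. Then $X_0^{\otimes(k-l)}$ is a subobject of $Y^*\otimes Y'\in\cC^+$. By Corollary~\ref{CorType}(2) it is isomorphic to $\unit$, and then $Y\cong Y'$. So the functor keeps non-isomorphic simple objects non-isomorphic. As its source is semisimple, it is fully faithful and its image is closed under subquotients. The image contains $X$, so the functor is an equivalence. In particular $\cC$ is semisimple.
\end{proof}

\begin{thebibliography}{EGNO}

\bibitem[CEN]{CEN} K.~Coulembier, P.~Etingof, J.~Newton: Finite symmetric algebras in tensor categories and Verlinde categories of algebraic groups. arXiv:2502.10598.

\bibitem[CEO]{CEO} K.~Coulembier, P.~Etingof, V.~Ostrik: On Frobenius exact symmetric tensor categories. With an appendix by A.~Kleshchev. Ann. of Math. (2) 197 (2023), no. 3, 1235--1279.

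\bibitem[CFNO]{CFNO} K.~Coulembier, J.~Flake, J.~Newton, V.~Ostrik: Maximal nilpotence for higher Verlinde categories. arXiv:2611.14810.

\bibitem[DP]{DP} C.~De Concini, C.~Procesi: A characteristic free approach to invariant theory. Adv. Math. 21 (1976), no. 3, 330--354.

\bibitem[De]{De} P.~Deligne: Cat\'egories tannakiennes. Progr. Math. 87 (1990), 111--195.

\bibitem[EGNO]{EGNO} P.~Etingof, S.~Gelaki, D.~Nikshych, V.~Ostrik: Tensor categories. Mathematical Surveys and Monographs, 205. American Mathematical Society, 2015.

\bibitem[EOV]{EOV} P.~Etingof, V.~Ostrik, S.~Venkatesh: Computations in symmetric fusion categories in characteristic $p$. Int. Math. Res. Not. IMRN (2017), no. 2, 468--489.

\bibitem[GK]{GK} S.~Gelfand, D.~Kazhdan: Examples of tensor categories. Invent. Math. 109 (1992), no. 3, 595--617.

\bibitem[GM]{GM} G.~Georgiev, O.~Mathieu: Fusion rings for modular representations of Chevalley groups. Contemp. Math. 175 (1994), 89--100.

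\bibitem[Ja]{Ja} J.C.~Jantzen: Representations of algebraic groups. Second edition. Mathematical Surveys and Monographs, 107. American Mathematical Society, 2003.

\bibitem[Ko]{Ko} B.~Kostant: The principal three-dimensional subgroup and the Betti numbers of a complex simple Lie group. Amer. J. Math. 81 (1959), 973--1032.

\bibitem[Ne]{Ne} J.~Newton: Small Lie algebras in the Verlinde category. arXiv:2608.10585.

\bibitem[Os]{Os} V.~Ostrik: On symmetric fusion categories in positive characteristic. Selecta Math. (N.S.) 26 (2020), no. 3, Paper No. 36.

\bibitem[Sa]{Sa} A.~Sambarino: Asymptotic properties of infinitesimal characters and applications. arXiv:2406.06250.

\bibitem[SG]{SG} K.~Schulten, R.G.~Gordon: Exact recursive evaluation of $3j$- and $6j$-coefficients for quantum-mechanical coupling of angular momenta. J. Math. Phys. 16 (1975), 1961--1970.

\bibitem[St]{St} J.R.~Stembridge: The partial order of dominant weights. Adv. Math. 136 (1998), no. 2, 340--364.

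\bibitem[Ve]{Ve} S.~Venkatesh: Harish-Chandra pairs in the Verlinde category in positive characteristic. Int. Math. Res. Not. IMRN (2023), no. 18, 15475--15536.

\end{thebibliography}
\end{document}
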